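\documentclass{article}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\usepackage[total={6in, 8in}]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\poly}{poly}

\title{A polynomial-time approximation scheme\\ for the attractors of learning in games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Can the long-run outcomes of learning in a game be computed efficiently? Biggar and Papadimitriou showed that the attractors of the replicator dynamic need not match the sink equilibria of a game, and asked for a polynomial-time algorithm that finds the attractors. We give one at every fixed precision $\gamma>0$, for all normal-form games with a fixed number of players and all Lipschitz pairwise imitation dynamics. It describes a list of disjoint attracting sets, each minimal up to perturbations of size $\gamma$, and every attractor that withstands such perturbations is on the list. The algorithm rests on a locality theorem: a perturbed trajectory between pure profiles, however long, can be replaced by one with additional error $\gamma$ along which each player uses only $O(\gamma^{-6})$ strategies at a time, whatever the size of the game. The attractors are therefore captured by the sink components of a graph of polynomial size, which extends the preference graph. We also give an approximation scheme for symmetric games with many players and a fixed number of strategies. Finally, we show that under standard assumptions the exponent of the running time must grow polynomially with $1/\gamma$, even for two players.
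\end{abstract}

\section{Introduction}

Where does a game end up when its players learn, and can we work this out from the payoffs in a reasonable time? \citet{PP19} proposed that the long-run outcomes of learning, and in particular the attractors of the replicator dynamic, be taken as the meaning of a game. Much of the appeal of this proposal is computational. Nash equilibria are hard to find, while attractors seemed to correspond to the \emph{sink equilibria} \citep{GMV05}, the sink components of the graph of profitable unilateral deviations. Those can be found in nearly linear time.

Every attracting set of the replicator does contain a sink equilibrium \citep{BS23}, and in zero-sum games the sink equilibrium determines the attractor \citep{BS24}. But \citet{BP25} showed that the correspondence fails in general. Trajectories can leave a sink equilibrium through mixed profiles, which the preference graph does not see, and can merge two sink equilibria into one attractor. They asked for a larger combinatorial object that accounts for these trajectories, and for a treatment of symmetric games with many players. They identified the final aim of the program as a polynomial-time algorithm for the attractors of a broad class of dynamics. For the replicator, this aim has since been stated as a conjecture.

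\begin{conj}[{\citealp[Section~6]{BPP26}}]\label{conj}
In polynomial time one can (a) describe the attractors of the replicator in a given game, and (b) find the attractor to which a given mixed profile converges.
\end{conj}

There are two difficulties. The strategy space has dimension comparable to the number of strategies, so a grid on it has exponential size. Also, attractors concern unbounded time, over which a chaotic system can amplify any error of approximation.

\subsection*{Our contributions}

We prove both parts of Conjecture~\ref{conj} at every fixed precision, and we show that some dependence on the precision is unavoidable.

Precision is measured as in Conley's theory of chain recurrence. A \emph{$\gamma$-trajectory} follows the dynamic, except that each player's mixed strategy may be displaced at rate $\gamma$ in the $\ell_1$ norm, for as long as one likes. An attractor is an attracting set in which any two points are joined by $\gamma$-trajectories for every $\gamma>0$. Requiring this for one value of $\gamma$ defines a \emph{$\gamma$-attractor}. Only minimality is relaxed here: a $\gamma$-attractor is an exact attracting set of the unperturbed dynamic.

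Our main result, Theorem~\ref{thm:main}, is an algorithm that runs in polynomial time for each fixed $\gamma$ and each fixed number of players. It describes disjoint $\gamma$-attractors, at least one of which can be reached by a $\gamma$-trajectory from any starting point. \emph{Every attractor whose basin cannot be left by a $\gamma$-trajectory starting in the attractor is equal to one of these sets.} The algorithm lists the pure profiles in each set exactly, and answers membership and limit queries for mixed profiles. It makes no structural assumption on the game, and it applies to all Lipschitz pairwise imitation dynamics.

Behind it lies a locality theorem (Theorem~\ref{thm:local}). Any perturbed trajectory between pure profiles can be replaced by one, with additional error $\gamma$, which at each moment lies in a subgame of \emph{constant size}. The constant depends on neither the number of strategies nor the length of the trajectory. These subgames give a graph of polynomial size, the \emph{sparse flow graph}, whose sink components play the role that sink equilibria were expected to play.

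The analogous statement for Nash equilibria is believed to be false. Approximate equilibria of two-player games can be found in quasi-polynomial time \citep{LMM03}, and under the exponential time hypothesis for PPAD they cannot be found in polynomial time, even at some constant precision \citep{Rub16}. The reason for the difference is that an equilibrium must be checked against every strategy, whereas imitation responds only to strategies in use.

Two further results complete the picture. For symmetric games with a fixed number of strategies, we obtain a scheme whose running time is polynomial in the number of players (Theorem~\ref{thm:sym}). For two-player games, we show that the exponent in Theorem~\ref{thm:main} must grow polynomially with $1/\gamma$ under the exponential time hypothesis, and that no fully polynomial scheme exists unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:hard}).

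\subsection*{Related work}

Earlier positive results identify attractors under structural conditions. These include pseudoconvexity \citep{BP25}, sink equilibria that are cycles \citep{BP26}, and resilience to aggregate deviations \citep{ALM26}. \citet{HMPP24} compute limit distributions for a Markov chain on the preference graph. On the negative side, exact reachability is undecidable for the single-population replicator \citep{AFP23}, and basin probabilities can be noncomputable \citep{Hir26}. We know of no previous algorithm with a guarantee for the attractors of arbitrary games whose running time is subexponential in the number of strategies.

Approximating attractors by a graph on a grid is a standard method \citep{Hunt98,KMV05}, and our contribution is to make the graph small. Our notion of robustness is essentially the intensity of attraction of \citet{MM22}, and our barrier function is a variant of the Conley barriers of \citet{Pag09}. Sampling a mixed strategy goes back to \citet{Alt94} and \citet{LMM03}. We use the inverse-probability weights of \citet{HT52}. As in property testing \citep{GGR98}, constant samples suffice because only average errors matter. Our treatment of symmetric games follows the clustering idea of \citet{DP08}, and Lemma~\ref{lem:avg} is a relative of the multinomial approximation of \citet{Roos01}.

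\subsection*{Preliminaries}

A game has $N\ge2$ players, finite strategy sets $S_i$ with $|S_i|\ge2$, and rational payoffs $u_i$ in $[0,1]$. We write $Z=\prod_iS_i$ for the pure profiles, $n=|Z|$ for their number, and $X$ for the mixed profiles. Player $i$'s mixed strategy is $x^i$, and $a^i_s(x)$ is the expected payoff of $s\in S_i$ against the other players. We use the norm $\|v\|=\max_i\|v^i\|_1$, and $\odot$ denotes the entrywise product. Running times omit a factor polynomial in the bit length of the input.

A \emph{pairwise imitation dynamic} \citep[see][]{San10} is $\dot x=f(x)$, where
\[
f^i_s(x)=x^i_s\,g^i_s(x),\qquad g^i_s(x)=\sum_{r\in S_i}x^i_r\,\psi_i\big(a^i_s(x),a^i_r(x)\big).
\]
We require $\psi_i(a,b)=-\psi_i(b,a)$ and $|\psi_i(a,b)-\psi_i(a',b')|\le|a-a'|+|b-b'|$. Any Lipschitz constant can be brought to this form by rescaling time. For the algorithms, $\psi_i$ must map rationals to rationals in polynomial time. The \emph{replicator} is the case $\psi_i(a,b)=a-b$.

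Since $|\psi_i(a,b)|\le|a-b|$, we have $|g^i_s|\le1$ and $\|f\|\le1/2$. Since $|a^i_s(x)-a^i_s(y)|\le(N-1)\|x-y\|/2$, the field $f$ is Lipschitz with constant $\Lambda=N+1$. Its flow $\phi^t$ is defined for all real $t$ and preserves supports.

An \emph{attracting set} is a nonempty compact invariant set that uniformly attracts a neighborhood of itself in $X$. Its \emph{basin} is the set of points converging to it. An \emph{attractor} is a minimal attracting set.

\begin{defn}
An \emph{$\eps$-trajectory} is a Lipschitz curve in $X$ with $\|\dot x-f(x)\|\le\eps$ almost everywhere. We write $x\to_\eps y$ if one leads from $x$ to $y$. The \emph{barrier} from $x$ to $y$ is $\beta(x,y)=\inf\{\eps:x\to_\eps y\}$. A set is \emph{$\eps$-closed} if no $\eps$-trajectory leaves it.
\end{defn}

The relation $\to_\eps$ is transitive. Moving slowly along a segment shows that $\beta\le1/2$.

\begin{defn}
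A \emph{$\gamma$-attractor} is an attracting set $A$ with $x\to_\gamma y$ for all $x,y\in A$. An attractor is \emph{$\gamma$-robust} if no $\gamma$-trajectory starting in it leaves its basin.
\end{defn}

We use two standard facts about an attracting set $A$ \citep{Con78,Akin93}.
\begin{itemize}
\item[(F1)] Every compact invariant subset of the basin of $A$ lies in $A$.
\item[(F2)] Given a neighborhood of $A$, all $\eps$-trajectories starting in $A$ stay in it once $\eps$ is small enough.
\end{itemize}
By (F2), every attractor is $\gamma$-robust for some $\gamma>0$. Also, $x\in A$ and $\beta(x,y)=0$ imply $y\in A$.

\begin{lem}\label{lem:basic}
Let $\eps>0$.
\begin{enumerate}
\item There is $\rho>0$ such that $\|\phi^1(x)-y\|\le\rho$ implies $x\to_\eps y$.
\item Every nonempty $\eps$-closed set $D$ contains an attracting set that includes all rest points in $D$.
\item An attracting set is an attractor if and only if it is a $\gamma$-attractor for every $\gamma>0$.
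\end{enumerate}
\end{lem}

Proofs not given in the text are in Appendix~\ref{app}.

\section{Sparsifying trajectories}\label{sec:sparse}

Replacing a mixed profile by a sample and then running the dynamic does not work, because the error grows exponentially. Nor can we start again from a new sample, since that is a large jump. Instead we keep the original trajectory and multiply it by sparse random weights. For given growth rates the dynamic is linear in each player's strategy, so the reweighted curve nearly solves the same equation. We then pass slowly from each set of weights to the next.

Fix $\gamma\in(0,1]$ and put
\[
\tau=\lceil50/\gamma\rceil,\quad \eta=\frac1\tau,\quad h=\frac{\eta}{2\Lambda},\quad T=\frac\tau h=2\Lambda\tau^2,\quad k=1200N^2\tau^2T,\quad K=14kT.
\]
Thus $\eta\le\gamma/50$, $h\eta=1/T$ and $K=O(N^4\gamma^{-6})$.

The \emph{cost} of a step from $x$ to $x'$ is $\|(x'-x)/h-f(x)\|$. An \emph{$\eps$-chain} is a sequence in $X$ whose steps cost at most $\eps$. For $\eps\le1$, each of the following operations adds at most $\eta$ to the error:
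\begin{itemize}
\item[(D1)] recording an $\eps$-trajectory at the multiples of $h$, to obtain a chain;
\item[(D2)] interpolating an $\eps$-chain linearly, to obtain a trajectory;
\item[(D3)] moving each point of an $\eps$-chain by at most $1/(3T)$.
\end{itemize}
In (D1) and (D2) the speed is at most $2$, so $f$ varies by at most $2\Lambda h=\eta$ within a step. In (D3) the cost changes by at most $(2/h+\Lambda)/(3T)\le\eta$.

\subsection{Sampling a chain}

Let $(x_t)_{t\in\mathbb Z}$ be a $1$-chain, with errors $e_t=(x_{t+1}-x_t)/h-f(x_t)$. For a time $t_0$, let
\[
b^i_s=\max_{|t-t_0|\le T}\big(x^i_{t,s}+|e^i_{t,s}|\big),\qquad\text{so that}\qquad\sum_sb^i_s\le2(2T+1)\le5T.
\]
Choose probabilities $p^i_s\in(0,1]$ with $p^i_s\ge\min(1,kb^i_s)$ and $\sum_sp^i_s\le6kT$. A \emph{sample at time $t_0$} is a random vector $w$ with independent entries, where $w^i_s=1/p^i_s$ with probability $p^i_s$ and $w^i_s=0$ otherwise. The sample is \emph{canonical} if $p^i_s=\min(1,kb^i_s+1/|S_i|)$. A weight vector is \emph{small} if it has at most $K/2$ nonzero entries for each player. We write $\one$ for the vector of ones.

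\begin{defn}
Let $w$ and $w'$ be nonnegative weight vectors, placed at times $t_0$ and $t_0+T$. For $t_0\le t\le t_0+T$ put
\[
\omega_t=w+\frac{t-t_0}{T}(w'-w),\qquad z_t=\omega_t\odot x_t,\qquad y^i_t=\frac{z^i_t}{\|z^i_t\|_1}.
\]
The sequence $(y_t)$ is the \emph{blend} from $w$ to $w'$. It is \emph{$\theta$-good} if it is a $\theta$-chain and all the masses $\|z^i_t\|_1$ are at least $1/2$.
\end{defn}

\begin{lem}\label{lem:block}
Let $(x_t)$ be an $\eps$-chain with $\eps\le1$. Let $w$ and $w'$ be independent, each being either $\one$ or a sample at its time. With probability at least $0.99$, the blend is $(\eps+17\eta)$-good and each sample is small.
\end{lem}

The blend has three sources of error. The original error $e_t$ is reweighted, but its norm is nearly unchanged. The change of weights contributes $O(\eta)$, because it is spread over time $\tau$. Finally, the payoffs at $y_t$ differ from those at $x_t$. This difference matters only on average over a player's own sample, which is independent of the other players' samples. No union bound over strategies is needed, and this is why $K$ does not depend on $n$.

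\subsection{The sparse flow graph}

\begin{defn}
A \emph{node} is a mixed profile in which each player uses at most $K$ strategies, with probabilities that are multiples of $1/(6KT)$. For $0\le\eps\le1/2$, the \emph{sparse flow graph} $G_\eps$ has an arc from node $v$ to node $v'$ whenever this step costs at most $\eps+20\eta$.
\end{defn}

By (D2), every path in $G_\eps$ gives an $(\eps+21\eta)$-trajectory. The number of nodes is at most $\prod_i(|S_i|(6KT+1))^K$. Since $2^N\le n$, this is $n^{\tilde O(N^4\gamma^{-6})}$, where $\tilde O$ hides a factor $\log(2N/\gamma)$. The graph can be built in time polynomial in its size.

Suppose each player uses at most $K$ strategies in $y$. A \emph{rounding} of $y$ is a node within distance $1/(3T)$ of $y$ that uses only strategies used in $y$. Rounding each entry up or down gives one within distance $1/(6T)$.

We now attach nodes to an arbitrary $x\in X$. By (D1), its orbit $x_t=\phi^{th}(x)$ is an $\eta$-chain. Call a weight vector $w$, placed at time $0$ of this chain, \emph{typical for $x$} if the following hold.
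\begin{itemize}
\item[(T1)] It is small, and the blends from $\one$ at time $-T$ to $w$, and from $w$ to $\one$ at time $T$, are $18\eta$-good.
\item[(T2)] With probability at least $3/4$, a canonical sample $w'$ at time $T$ is small and the blend from $w$ to $w'$ is $18\eta$-good. The corresponding statement holds for time $-T$.
\end{itemize}
By Lemma~\ref{lem:block} and Markov's inequality, any sample at time $0$ is typical with probability at least $1-2(0.01)-2(0.04)=0.9$. The \emph{shadow} $\Sh(x)$ is the set of all roundings of the normalized profiles $w\odot x$, for $w$ typical. It is nonempty, and $\Sh(p)=\{p\}$ for a pure profile $p$.

\begin{prop}\label{prop:shadow}
Let $0\le\eps\le1/2$ and $L=\tau^2+3\tau$.
\begin{enumerate}
\item If $v\in\Sh(x)$, then $\phi^{-\tau}(x)\to_{20\eta}v\to_{20\eta}\phi^\tau(x)$.
\item Every node $v$ has a path in $G_\eps$ to every node of $\Sh(\phi^\tau(v))$.
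\item If $\phi^L(x)\to_\eps\phi^{-L}(y)$, then $G_\eps$ has a path from every node of $\Sh(x)$ to every node of $\Sh(y)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take the two blends in (T1), replace their common endpoint by $v$, and apply (D3) and (D2).

(2) Let $w$ be typical for $\phi^\tau(v)$. The blend from $\one$ to $w$ starts at $v$ and uses only strategies used in $v$. Round all its points, keeping the first one and choosing any rounding of the last. By (D3) this is a path in $G_\eps$.

(3) Follow the orbit of $x$ for time $L$, then the given trajectory, then the orbit leading to $y$. The part between $\phi^{3\tau}(x)$ and $\phi^{-3\tau}(y)$ lasts at least $2\tau^2$. Slow it down by a factor at most $1+\eta/2$, so that its duration is a multiple of $\tau$. This adds at most $\eta$ to the error. Extend the curve by orbits in both directions and apply (D1). We obtain an $(\eps+2\eta)$-chain with $x_0=x$ and $x_{JT}=y$ for some integer $J\ge6$. It follows the orbit of $x$ up to time $3T$, and the orbit of $y$ from time $(J-3)T$ on.

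Fix $w_0$ typical for $x$ and $w_J$ typical for $y$. For $0<j<J$, let $W_j$ be a canonical sample at time $jT$. Say that two consecutive weight vectors \emph{link} if both are small and their blend is $(\eps+19\eta)$-good. For $1\le j\le J-2$, call a value of $W_j$ \emph{extendable} if it links to an independent $W_{j+1}$ with probability at least $3/4$. By Lemma~\ref{lem:block} and Markov's inequality, $W_j$ is extendable with probability at least $0.96$.

The law of $W_1$ depends only on the orbit of $x$, so (T2) says that $w_0$ links to $W_1$ with probability at least $3/4$. Hence $w_0$ links to some extendable $w_1$. In the same way we choose extendable $w_2,\dots,w_{J-2}$, each linked to its predecessor. Finally, $W_{J-1}$ links to $w_{J-2}$ with probability at least $3/4$, and to $w_J$ with probability at least $3/4$ by (T2). So some value $w_{J-1}$ links to both.

The blends of $w_0,\dots,w_J$ join into an $(\eps+19\eta)$-chain in which each player uses at most $K$ strategies at a time. Round its points, choosing the roundings of the two endpoints freely. By (D3) we get a path in $G_\eps$.
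\end{proof}

\begin{thm}[Locality]\label{thm:local}
Let $p$ and $q$ be pure profiles with $p\to_\eps q$, where $\eps\le1/2$. Then $G_\eps$ has a path from $p$ to $q$. In particular, some $(\eps+\gamma)$-trajectory from $p$ to $q$ uses at most $2K=O(N^4\gamma^{-6})$ strategies per player at any time. All barriers between pure profiles can be computed to within $\gamma$ in time $n^{\tilde O(N^4\gamma^{-6})}$.
\end{thm}

\begin{proof}
Pure profiles are rest points and are their own shadows, so Proposition~\ref{prop:shadow}(3) gives the path. Its interpolation is the required trajectory. To approximate $\beta(p,q)$, output the least multiple $\eps\le1/2$ of $\eta$ for which $G_\eps$ has a path, or $1/2$ if there is none. A path exists if $\beta(p,q)<\eps$, and a path implies $\beta(p,q)\le\eps+21\eta$.
\end{proof}

Under the replicator, every arc of the preference graph has barrier zero, so it is a path in $G_\eta$. So are the escapes through mixed profiles found by \citet{BP25}. If $\gamma$ is below the smallest positive barrier between pure profiles, then $G_\eta$ has a path from $p$ to $q$ exactly when $\beta(p,q)=0$.

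\section{Computing the attractors}

We can now prove that the sink strongly connected components of $G_\eta$ describe the attractors. The sets $A_j$ below may have high dimension and contain fully mixed profiles, although the nodes describing them are sparse.

\begin{thm}\label{thm:main}
Consider any game, any pairwise imitation dynamic and any $\gamma\in(0,1]$. The sink components $C_1,C_2,\dots$ of $G_\eta$ can be computed in time $n^{\tilde O(N^4\gamma^{-6})}$. They correspond one-to-one to disjoint sets $A_1,A_2,\ldots\subseteq X$ with the following properties.
\begin{enumerate}
\item Each $A_j$ is a $\gamma$-attractor, and contains the same pure profiles as $C_j$.
\item From every mixed profile, a $\gamma$-trajectory leads to some $A_j$.
\item Every $\gamma$-robust attractor is equal to one of the $A_j$.
\end{enumerate}
Given a rational $x\in X$, randomized algorithms with the same running time do the following, each with probability at least $0.9$.
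\begin{enumerate}\setcounter{enumi}{3}
\item Accept if $x\in A_j$, and reject if no $\gamma$-trajectory leads from $A_j$ to $x$.
\item Output a nonempty list of sets $A_j$, all reachable from $x$ by $\gamma$-trajectories, which includes $A_j$ whenever the orbit of $x$ converges to $A_j$. If no $\gamma$-trajectory from $x$ leaves the basin of an attractor $B$, the list consists of $B$ alone.
\end{enumerate}
\end{thm}

For the last two parts we need to find a node in a shadow, which requires integrating the dynamic only for time $O(\tau)$.

\begin{lem}\label{lem:draw}
Given a rational $x$ and $t\in\{-\tau,\tau\}$, we can draw in time $n^{O(1/\gamma)}$ a node that lies in $\Sh(\phi^t(x))$ with probability at least $0.9$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Paths in $G_\eta$ give $22\eta$-trajectories, and hence $\gamma$-trajectories. Define
\[
D_j=\{y\in X:\ \phi^{L+\tau}(v)\to_\eta y\text{ for some }v\in C_j\}.
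\]
This set is nonempty and $\eta$-closed. Let $A_j\subseteq D_j$ be the attracting set given by Lemma~\ref{lem:basic}(2). We claim that
\begin{equation}\label{eq:key}
\Sh(y)\subseteq C_j\qquad\text{for all }y\in A_j.
\end{equation}
Indeed, $\phi^{-L}(y)\in A_j\subseteq D_j$, so $\phi^L(\phi^\tau(v))\to_\eta\phi^{-L}(y)$ for some $v\in C_j$. By Proposition~\ref{prop:shadow}(2) and (3), $v$ has a path to every node of $\Sh(y)$. No path leaves $C_j$, which proves the claim. Since shadows are nonempty, the sets $A_j$ are disjoint.

(1) Let $y\in A_j$. By \eqref{eq:key}, both $\Sh(\phi^\tau(y))$ and $\Sh(\phi^{-\tau}(y))$ lie in $C_j$. By Proposition~\ref{prop:shadow}(1), $\gamma$-trajectories lead from $y$ to the first of these sets and from the second to $y$. As $C_j$ is strongly connected, any two points of $A_j\cup C_j$ are joined by a $\gamma$-trajectory. A pure profile in $A_j$ lies in $C_j$ by \eqref{eq:key}. A pure profile in $C_j$ is a rest point in $D_j$, so it lies in $A_j$.

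(2) From any $x$, a $\gamma$-trajectory leads to a node of $\Sh(\phi^\tau(x))$. That node has a path to some $C_j$, and from there we can reach $A_j$.

(3) Let $B$ be a $\gamma$-robust attractor. By (1) and (2), every point of some $A_j$ is reachable from $B$ by a $\gamma$-trajectory. So $A_j$ lies in the basin of $B$, and $A_j\subseteq B$ by (F1). Minimality gives $A_j=B$.

(4) Draw a node $v$ and suppose that $v\in\Sh(\phi^{-\tau}(x))$. Accept if $v\in C_j$. If $x\in A_j$, we accept by \eqref{eq:key}. If we accept, then $\gamma$-trajectories lead from $A_j$ to $v$ and from $v$ to $x$.

(5) Draw a node $v$ and suppose that $v\in\Sh(\phi^\tau(x))$. List all $j$ such that $v$ has a path to $C_j$. As in (2), the list is nonempty and each listed set is reachable from $x$. Suppose the orbit of $x$ converges to $A_j$, and let $y\in A_j$ be one of its limit points. Then $\phi^{-L}(y)$ is also a limit point, so $\phi^{L+\tau}(x)\to_\eta\phi^{-L}(y)$ by Lemma~\ref{lem:basic}(1). By Proposition~\ref{prop:shadow}(3) and \eqref{eq:key}, $j$ is listed. For the last statement, every listed set lies in the basin of $B$, and so equals $B$ as in (3).
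\end{proof}

For fixed $\gamma$ the running time is polynomial when $N$ is fixed. It is quasi-polynomial in general, because $N\le\log_2n$. If every attracting set contains a $\gamma$-robust attractor, then (3) and disjointness show that the $A_j$ are exactly the attractors of the game. For the replicator, each $A_j$ contains a sink equilibrium \citep{BS23}, and (1) tells us which ones it contains.

\section{Symmetric games with many players}

In a \emph{symmetric game}, all $N$ players have the same $m$ strategies. A player's payoff is a common function of that player's strategy and of the number of others choosing each strategy. For fixed $m$, the game has a description of size $\poly(N)$, although $n=m^N$. We assume that all players use the same rule $\psi$. Each player still has a separate mixed strategy, and we make no continuity assumption on the payoffs.

Up to relabeling the players, a pure profile is determined by its \emph{count vector}, which records how many players choose each strategy. Let $\beta^*(p,q)$ be the minimum of $\beta(p,\pi q)$ over permutations $\pi$ of the players. It depends only on the two count vectors.

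\begin{thm}\label{thm:sym}
Fix $m$ and $\gamma$. For symmetric games with $m$ strategies, $\beta^*$ can be computed to within $\gamma$ in time $\poly(N)$.

For the replicator, we can also compute in time $\poly(N)$ a list of disjoint sets of count vectors. Each consists of the count vectors of the pure profiles in some attracting set, and the set arising in this way from any $\gamma$-robust attractor is on the list.
\end{thm}

Here we reduce the number of \emph{distinct} mixed strategies in use, by averaging over players who behave alike. This moves each player only slightly, but it moves all of them, so we need to know that the payoffs survive.

\begin{lem}\label{lem:avg}
Let $\delta\le1/m$, and partition the players into cells. Suppose that, in each cell, the strategies in $x$ have $\ell_1$-diameter at most $\delta$, so do the strategies in $y$, and the two families have the same mean. Then $|a^i_s(x)-a^i_s(y)|\le74m^4\delta$ for all $i$ and $s$.
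\end{lem}

The bound depends on neither the number of players nor the number of cells.

\begin{lem}\label{lem:types}
There is $K'=K'(m,\gamma)$ with the following property. If $p\to_\eps q$ for pure profiles $p,q$ and $\eps\le1/2$, then some $(\eps+\eta)$-trajectory from $p$ to $q$ has integer duration and uses at most $K'$ distinct mixed strategies at any time.
\end{lem}

\begin{proof}
Extend the given trajectory $x(t)$ by resting at its endpoints, so that it equals $p$ for $t\le1$ and $q$ for $t\ge J-1$, with $J$ an integer. Each curve $x^i(t)$ is $1$-Lipschitz, and such curves on an interval of length $2$ form a totally bounded family. So for $\delta\le1/m$ and each integer $j$, there is a partition $\mathcal P_j$ of the players into at most $K_0(m,\delta)$ cells, each of diameter at most $\delta$ throughout $[j-1,j+1]$.

For a partition $\mathcal P$, let $x^{\mathcal P}$ replace each player's strategy by the mean over that player's cell. Let $\mathcal Q_j$ be the common refinement of $\mathcal P_j$ and $\mathcal P_{j+1}$. On $[j,j+\frac12]$ put
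\[
y(t)=(1-\lambda)\,x^{\mathcal P_j}(t)+\lambda\,x^{\mathcal Q_j}(t),\qquad\lambda=2(t-j).
\]
On $[j+\frac12,j+1]$, pass in the same way from $x^{\mathcal Q_j}$ to $x^{\mathcal P_{j+1}}$. Then $y(0)=p$ and $y(J)=q$, and $y(t)$ uses at most $K_0^2$ distinct strategies.

Consider the first half of the interval; the second half is symmetric. The profiles $x(t)$ and $y(t)$ satisfy Lemma~\ref{lem:avg} for $\mathcal P_j$. If players $i$ and $l$ share a cell, then $\|x^l-y^i\|_1\le\delta$. Also $\|a^l(x)-a^i(x)\|_\infty\le\delta$, since their opponents differ only in the exchange of $x^i$ and $x^l$. Therefore
\[
\|f^l(x)-f^i(y)\|_1\le2\|x^l-y^i\|_1+2\|a^l(x)-a^i(y)\|_\infty=O(m^4\delta).
\]
The velocity $\dot y^i$ is a convex combination of the velocities $\dot x^l$ in the cell of $i$, plus a term of norm at most $2\delta$ coming from $\dot\lambda$. So $y$ has error $\eps+O(m^4\delta)$. Choose $\delta$ to make this at most $\eps+\eta$.
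\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Form a graph whose nodes are the multisets of $N$ mixed strategies that have at most $K'$ distinct members and probabilities that are multiples of $1/(3mT)$. Since $T=O(N\gamma^{-2})$, there are $\poly(N)$ nodes. Draw an arc between two nodes if they can be ordered so that the step costs at most $\eps+3\eta$. The vector $f^i(v)$ depends only on $v^i$ and on the multiset, and can be computed by dynamic programming over count vectors. Testing for an arc is then a bipartite matching problem.

Suppose $p\to_\eps q$. Apply Lemma~\ref{lem:types} and (D1), and round every mixed strategy by one fixed rule. By (D3), we get a path between the count vectors of $p$ and $q$. Conversely, by ordering its nodes one after another, any such path lifts to a chain from $p$ to some $\pi q$, and so to an $(\eps+4\eta)$-trajectory. We now approximate $\beta^*$ as in Theorem~\ref{thm:local}.

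For the second statement take $\eps=\eta$, and list the sink components of the reachability relation that this graph induces on count vectors. Given such a component, consider all pure profiles with count vectors in it. The set reachable from them by $\eta$-trajectories is $\eta$-closed and contains no other pure profile, so Lemma~\ref{lem:basic}(2) gives the required attracting set.

Now let $B$ be a $\gamma$-robust attractor. It contains a pure profile \citep{BS23}. The count vectors of its pure profiles are mutually reachable by Lemma~\ref{lem:basic}(3). No other count vector is reachable from them, because a pure profile in the basin of $B$ lies in $B$. So they form a sink component.
\end{proof}

\section{The exponent must grow with the precision}

Could the running time in Theorem~\ref{thm:main} be polynomial in $1/\gamma$ as well, or at least have an exponent independent of $\gamma$? We show that neither is plausible.

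In \emph{multicolored clique}, the vertex set $V$ of a graph is divided into $\ell\ge2$ nonempty independent sets, called colors, and we ask for a clique of size $\ell$. The problem is NP-hard, and W[1]-hard with parameter $\ell$. Under the exponential time hypothesis (ETH), it cannot be solved in time $F(\ell)|V|^{o(\ell)}$ for any computable $F$ \citep[Chapters~13 and~14]{Cyg15}.

\begin{thm}\label{thm:hard}
There is a constant $c>0$, and a polynomial-time map from instances of multicolored clique to two-player games, such that the following holds for the replicator with $\gamma=c\ell^{-14}$. If there is a clique, then one strict equilibrium lies in every attracting set, and so is the only attractor. If there is none, then there are two disjoint nonempty $\gamma$-closed sets.
\end{thm}

Any list of disjoint sets with properties (1) and (2) of Theorem~\ref{thm:main} has one member in the first case and at least two in the second. So such a list cannot be found in time $\poly(n,1/\gamma)$ unless $\mathrm{P}=\mathrm{NP}$, in time $F(\gamma)\poly(n)$ unless $\mathrm{FPT}=\mathrm{W}[1]$, or in time $F(\gamma)\,n^{o(\gamma^{-1/14})}$ under ETH.

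Say that two vertices \emph{conflict} if they are distinct and not adjacent. Put
\[
\kappa=\frac1{300\ell^5},\qquad\delta=\frac{\kappa}{8\ell^2},\qquad\zeta=\frac\delta{20},\qquad\alpha=\frac\zeta4,
\]
and define the symmetric matrix
\[
Q_{vv'}=\one[v,v'\text{ have the same color}]-\frac1\ell-\kappa\,\one[v,v'\text{ conflict}].
\]
If $\mu$ is uniform on a clique of size $\ell$, then $Q\mu$ vanishes on that clique. The next lemma is a quantitative converse. We write $\|w\|_\mu=(\sum_v\mu_vw_v^2)^{1/2}$.

\begin{lem}\label{lem:clique}
If distributions $\mu,\nu$ on $V$ satisfy $\|Q\nu\|_\mu<\delta$ and $\|Q\mu\|_\nu<\delta$, then both use every color, and the graph has a clique of size $\ell$.
\end{lem}

The game has rows $V\cup\{r,b\}$ and columns $V\cup\{o,b\}$, with the following payoffs.
\[
\begin{array}{c|ccc}
 & v'\in V & o & b\\ \hline
v\in V & Q_{vv'},\ Q_{vv'} & 0,\ 0 & -1,\ -1\\
r & 1,\ 1 & -\alpha/8,\ 2-\alpha/8 & -1,\ -1\\
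b & 0,\ 0 & -1,\ -1 & 1,\ 1
\end{array}
\]
The profile $(b,b)$ is a strict equilibrium. A clique provides a bridge of rest points leading to it from column $o$, and row $r$ returns all other attempts to column $o$. We analyze the game as written. Mapping its payoffs to $[0,1]$ by $u\mapsto(u+1)/3$ divides all barriers by $3$.

\begin{lem}\label{lem:trap}
Suppose there is no clique of size $\ell$, and let $\eps\le\alpha^2/600$. Along every $\eps$-trajectory starting at a profile $(v,o)$ with $v\in V$, the probability of row $b$ stays below $\alpha$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose $\mu$ is uniform on a clique of size $\ell$. Consider the segments
\[
(v,o)\ \text{ to }\ (\mu,o)\ \text{ to }\ (\mu,\mu)\ \text{ to }\ (b,\mu).
\]
Along them, every strategy in use earns zero, so they consist of rest points and can be traversed with arbitrarily small error. An orbit runs along the segment from $(b,\mu)$ to $(b,b)$. Thus the barrier from $(v,o)$ to $(b,b)$ is zero. Profitable deviations also have barrier zero. They lead from $(v,v')$ to $(r,v')$ to $(r,o)$ to $(v,o)$, and from every other profile in row $b$ or column $b$ to $(b,b)$. Every attracting set contains a pure profile \citep{BS23}, so it contains $(b,b)$.

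Suppose there is no clique, and let $\eps=\alpha^2/600$. Write $x_b$ and $y_b$ for the probabilities of row $b$ and column $b$. When both are at least $0.9$, each player's strategy $b$ earns at least $0.6$ more than any other. Then $\dot x_b\ge(1-x_b)/2-\eps$, and likewise for $y_b$. So $\eps$-trajectories from $(b,b)$ keep $x_b\ge0.9$. By Lemma~\ref{lem:trap}, the sets reachable from $(b,b)$ and from $(v,o)$ are disjoint, and both are $\eps$-closed. After rescaling we may take $\gamma=\alpha^2/1800=c\ell^{-14}$.
\end{proof}

The construction also gives an unconditional lower bound for Theorem~\ref{thm:local}. Take the complete graph on $\ell$ vertices, so that the barrier from $(v,o)$ to $(b,b)$ is zero. The proof of Lemma~\ref{lem:trap} uses the absence of a clique only to rule out the hypothesis of Lemma~\ref{lem:clique}. It therefore applies to every trajectory on which the row player never uses all the colors at once. Hence subgames with $\Omega(\gamma^{-1/14})$ strategies are necessary.

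\section{Conclusions and open problems}

At any fixed precision, the attractors of imitative learning are described by the sink components of a graph of polynomial size. The preference graph has to be enlarged, but subgames of bounded size are enough. We have not proved Conjecture~\ref{conj} without a precision parameter. An attractor that is not $\gamma$-robust may be missing from our list, or lie inside a larger member of it, and Theorem~\ref{thm:hard} shows that high precision is costly. Several questions remain.

\paragraph{The right exponent.} The necessary subgame size lies between $\gamma^{-1/14}$ and $\gamma^{-6}$, up to constants. We have not optimized either bound, and our algorithm is not practical as it stands. Can the dependence of the exponent on $N$ be removed?

\paragraph{Beyond imitation.} Our proof uses the fact that a strategy's rate of change is proportional to its probability. Under dynamics that respond to unused strategies, all payoffs must be estimated at once. Is there a quasi-polynomial scheme for those dynamics?

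\paragraph{Probabilities of outcomes.} We determine which attractors can be reached from a starting point. Under a natural model of random noise, can the probability of reaching each of them be approximated in polynomial time?

\appendix

\section{Omitted proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(1) For $t\in[0,1]$, the points $\phi^t(x)$ and $\phi^{t-1}(y)$ are within $e^\Lambda\rho$ of each other. The curve $(1-t)\phi^t(x)+t\phi^{t-1}(y)$ lies in $X$, joins $x$ to $y$, and has error at most $(\Lambda+1)e^\Lambda\rho$. Choose $\rho$ to make this at most $\eps$.

(2) The closure $\overline D$ is forward invariant. Given $x\in\overline D$, choose $x'\in D$ with $\|\phi^1(x')-\phi^1(x)\|\le\rho/2$. By (1), every point of $X$ within $\rho/2$ of $\phi^1(x)$ lies in $D$. Thus $\phi^1$ maps $\overline D$ into the interior of $D$, and $\bigcap_{t\ge0}\phi^t(\overline D)$ is an attracting set inside $D$. It contains every rest point in $D$.

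(3) Let $B$ be an attractor and $x\in B$. For small $\gamma$, the set reachable from $x$ by $\gamma$-trajectories lies in the basin of $B$, by (F2). By (2), it contains an attracting set. That set lies in $B$ by (F1), and so equals $B$. Conversely, if $B$ properly contains an attracting set $A$, then (F2) shows that the barrier from a point of $A$ to a point of $B\setminus A$ is positive.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Fix a player $i$ and a time $t_0\le t<t_0+T$. We drop these indices, and mark time $t+1$ by a superscript $+$. Let $M^j=\|z^j_t\|_1$ and $M=M^i$. Write $a_s=a^i_s(x_t)$ and $\psi_{sr}=\psi_i(a_s,a_r)$, and put
\[
\Pi=\prod_{j\ne i}M^j,\qquad \hat a_s=\sum_{q}u_i(s;q)\prod_{j\ne i}z^j_{q_j},
\]
where $q$ ranges over the pure profiles of the other players.

\emph{Step 1: second moments.} The entries of $\omega_t$ are independent and have mean one. An entry of a sample has variance $1/p_s-1\le1/(kb_s)$, and for both samples $b_s\ge x_s+|e_s|$. Hence
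\begin{equation}\label{eq:var}
\Var\langle\omega,v\rangle\le\|v\|_1/k\qquad\text{whenever }|v_s|\le x_s+|e_s|\text{ for all }s.
\end{equation}
The same bound holds for $w$ and $w'$, at every time from $t_0$ to $t_0+T$. Define
\begin{align*}
\Xi={}&\sum_{v\in\{w,w'\}}\Big[(\langle v,x\rangle-1)^2+(\langle v,x^+\rangle-1)^2\Big]+\big(\langle\omega,|e|\rangle-\|e\|_1\big)^2+\langle\omega,f(x)+e\rangle^2\\
&+(\Pi-1)^2+\sum_sz_s(\hat a_s-a_s)^2+\sum_sz_s\Big(\sum_r(z_r-x_r)\psi_{sr}\Big)^2 .
\end{align*}
The entries of $f(x)+e$ sum to zero. So by \eqref{eq:var}, the first line has expectation at most $(4+1+2)/k$.

The masses $M^j$ are independent, with mean one and variance at most $1/k$. Thus $\Var\Pi\le(1+1/k)^{N-1}-1\le2(N-1)/k$.

Next, $\E\hat a_s=a_s$. The products $\prod_{j\ne i}z^j_{q_j}$ have nonnegative covariances, their sum is $\Pi$, and payoffs lie in $[0,1]$. Hence $\Var\hat a_s\le\Var\Pi$. As $z_s$ is independent of $\hat a_s$ and has mean $x_s$, the second term on the second line has expectation at most $2(N-1)/k$.

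In the last term, $\psi_{ss}=0$, so the inner sum is independent of $z_s$. By \eqref{eq:var}, this term has expectation at most $1/k$.

In total, $\E\Xi\le(4N+4)/k\le6N/k$. By Markov's inequality, the probability that $\Xi>\eta^2$ for some $i$ and $t$ is at most $6N^2T/(k\eta^2)=1/200$. The number of nonzero entries of one player's sample has mean and variance at most $6kT$. By Chebyshev's inequality, the probability that some sample is not small is at most $12N/(kT)\le1/200$. From now on, assume that $\Xi\le\eta^2$ for all $i$ and $t$. In particular, all masses lie within $\eta$ of $1$.

\emph{Step 2: the growth rates.} Since $\hat a_s=\Pi\,a_s(y)$, we have $|a_s(y)-\hat a_s|\le\eta$. By Cauchy--Schwarz,
\[
\Delta:=\sum_sz_s|a_s(y)-a_s|\le M\eta+\sqrt M\eta\le2.2\eta .
\]
Now write
\[
g_s(y)-g_s(x)=\sum_ry_r\big[\psi_i(a_s(y),a_r(y))-\psi_{sr}\big]+\sum_r(y_r-z_r)\psi_{sr}+\sum_r(z_r-x_r)\psi_{sr}.
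\]
Take absolute values and sum against $z_s=My_s$. The three terms contribute at most $2\Delta$, $M|1-M|$ and $\sqrt M\eta$, respectively. Therefore
\begin{equation}\label{eq:growth}
\|z\odot g(x)-Mf(y)\|_1=\sum_sz_s|g_s(x)-g_s(y)|\le7\eta .
\end{equation}

\emph{Step 3: the cost of a step.} Since $Th=1/\eta$,
\[
d:=\frac{z^+-z}h=z\odot g(x)+\omega\odot e+\eta\,(w'-w)\odot x^+ .
\]
The second term has norm at most $\eps+\eta$, and the third at most $2\eta(1+\eta)$. With \eqref{eq:growth}, this gives $\|d-Mf(y)\|_1\le\eps+11\eta$. The first two terms add up to $\omega\odot(f(x)+e)$, so $\sigma:=\sum_sd_s$ satisfies $|\sigma|\le\eta+2\eta^2\le2\eta$. As $M^+=M+h\sigma$ and $z=My$,
\[
M^+\Big(\frac{y^+-y}h-f(y)\Big)=\big(d-Mf(y)\big)-\sigma y-h\sigma f(y).
\]
The right side has norm at most $\eps+14\eta$. So the step costs at most $(\eps+14\eta)/(1-\eta)\le\eps+17\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:draw}]
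Euler's method, with rounding, computes the orbit of $x$ on $[-3\tau,3\tau]$ to accuracy $\xi$ in time $\poly(n,e^{\Lambda\tau},1/\xi)$, and $e^{\Lambda\tau}=n^{O(1/\gamma)}$. Take $1/\xi$ to be a large enough polynomial in $n$, $k$ and $T$. For the orbit of $\phi^t(x)$ at time $0$, we can then find dyadic probabilities $p^i_s$ between $\min(1,kb^i_s+1/|S_i|)$ and $\min(1,kb^i_s+2/|S_i|)$. Their sum for each player is at most $5kT+2\le6kT$, so they define a sample $w$. It is typical with probability at least $0.9$.

The entries of $w$ are at most $n$. If $w$ is typical, the masses of $w\odot\phi^t(x)$ are at least $1/2$. The support of this vector is known exactly, since the flow preserves supports. So we can compute its normalization to within $1/(6T)$, using only strategies in that support, and move to a node within a further $1/(6T)$. This node lies in $\Sh(\phi^t(x))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:avg}]
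Regard each mixed strategy as a probability measure on the unit vectors of $\mathbb Z^m$. The law of the count vector is then the convolution of the players' strategies. Let $\bar x$ replace each strategy by the mean of its cell. We first prove that the laws under $x$ and $\bar x$ are within $36m^4\delta$ in $\ell_1$.

In each cell, some strategy $o$ has mean probability at least $1/m$, so every member gives it probability at least $1/(2m)$. Sort the cells into $m$ classes according to $o$. Convolution with a probability measure does not increase $\ell_1$ distances, so it suffices to prove the bound $36m^3\delta$ for the players of one class.

For $\theta\in[0,1]$, let $x(\theta)=(1-\theta)x+\theta\bar x$. The totals $m_s=\sum_ix^i_s(\theta)$ do not depend on $\theta$. Let $\mu$, $\mu^i$ and $\mu^{ij}$ be the laws under $x(\theta)$ of all the players, all but $i$, and all but $i$ and $j$. Put $P_{ij}=1/|C|$ if $i$ and $j$ lie in the same cell $C$, and $P_{ij}=0$ otherwise. For distinct $i,j$ in one cell, $\mu^i-\mu^j=(1-\theta)(x^j-x^i)*\mu^{ij}$. By the symmetry of $P$,
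\begin{equation}\label{eq:dmu}
\frac{d\mu}{d\theta}=\sum_{i,j}P_{ij}(x^j-x^i)*\mu^i=\frac{1-\theta}2\sum_{i\ne j}P_{ij}\,(x^j-x^i)*(x^j-x^i)*\mu^{ij}.
\end{equation}
Let $\nabla_s$ be the point mass at the $s$th unit vector minus the point mass at the $o$th. Then $x^j-x^i=\sum_{s\ne o}(x^j_s-x^i_s)\nabla_s$. We claim that
\begin{equation}\label{eq:smooth}
\|\nabla_s*\nabla_r*\mu^{ij}\|_1\le\frac{36m}{\sqrt{(1+m_s)(1+m_r)}}.
\end{equation}

To see this, consider a set of players whose total probability on $s$ is $\sigma$, and let $\nu$ be their law. Each player's strategy is a mixture that gives weight $x^l_s(\theta)/m$ to a fair coin between $s$ and $o$. Let $J$ be the number of players who toss this coin, so that $\E J=\sigma/m$. The first difference of the binomial law with $J$ fair trials has $\ell_1$ norm at most $2/\sqrt{J+1}$. Moreover,
\[
\E\frac1{J+1}=\int_0^1\E z^J\,dz\le\int_0^1e^{-(1-z)\sigma/m}\,dz\le\min(1,m/\sigma)\le\frac{2m}{1+\sigma}.
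\]
Conditioning on the set of coin tossers and using Jensen's inequality, we get $\|\nabla_s*\nu\|_1\le3\sqrt{m/(1+\sigma)}$.

Now list the players other than $i$ and $j$ in decreasing order of their probability on $s$, and pair them consecutively. From each pair, put a player with the larger probability on $r$ in a second group, and the other player in a first group. An unpaired player goes in the second group. The first group has total probability $\sigma_1\ge(m_s-3)/2$ on $s$, and the second has $\sigma_2\ge(m_r-2)/2$ on $r$. As both totals are nonnegative, $1+\sigma_1\ge(1+m_s)/4$ and $1+\sigma_2\ge(1+m_r)/4$. Applying $\nabla_s$ to the law of the first group and $\nabla_r$ to that of the second proves \eqref{eq:smooth}.

Within a cell, $(x^j_s-x^i_s)^2\le\delta(x^i_s+x^j_s)$. So \eqref{eq:dmu}, \eqref{eq:smooth} and Cauchy--Schwarz give
\[
\Big\|\frac{d\mu}{d\theta}\Big\|_1\le18m^2\sum_s\frac{\sum_{i,j}P_{ij}(x^j_s-x^i_s)^2}{1+m_s}\le18m^2\sum_s\frac{2\delta m_s}{1+m_s}\le36m^3\delta .
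\]
Integrating over $\theta$ proves the bound for one class.

Finally, remove player $i$, and average both $x$ and $y$ over what remains of each cell. Each law changes by at most $36m^4\delta$. The two averaged profiles differ only in the cell of $i$, where the differences of the players' strategies have total norm at most $\|x^i-y^i\|_1\le2\delta$. So the laws faced by player $i$ are within $74m^4\delta$. Since payoffs lie in $[0,1]$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clique}]
Let $\bar\mu$ and $\bar\nu$ be the induced distributions on colors. If $v$ has color $c$, then $(Q\nu)_v$ is within $\kappa$ of $\bar\nu_c-1/\ell$. Since $\delta\le\kappa$, the hypothesis gives
\[
\sum_c\bar\mu_c(\bar\nu_c-1/\ell)^2\le4\kappa^2,\qquad\sum_c\bar\nu_c(\bar\mu_c-1/\ell)^2\le4\kappa^2 .
\]
Let $c$ maximize $\bar\mu_c$, so that $\bar\mu_c\ge1/\ell$. The first inequality gives $\bar\nu_c\ge1/\ell-2\kappa\sqrt\ell\ge1/(2\ell)$. The second then gives $\bar\mu_c\le1/\ell+3\kappa\sqrt\ell$. Hence $\bar\mu$ is within $6\kappa\ell^{3/2}$ of uniform in $\ell_1$, and all its entries are at least $1/(2\ell)$. The same holds for $\bar\nu$.

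Suppose there is no clique of size $\ell$. For each color $c$, independently draw $v_c$ from $\mu$ and $v'_c$ from $\nu$, conditioned on having that color. Some pair $(v_c,v'_{c'})$ must conflict, since otherwise $v_c=v'_c$ for all $c$ and these vertices form a clique. So the $\ell^2$ conditional probabilities of conflict sum to at least $1$. It follows that independent draws from $\mu$ and $\nu$ conflict with probability at least $1/(4\ell^2)$. Therefore
\[
\mu^\top Q\nu\le\sum_c(\bar\mu_c-1/\ell)(\bar\nu_c-1/\ell)-\frac\kappa{4\ell^2}\le36\kappa^2\ell^3-\frac\kappa{4\ell^2}\le-\delta .
\]
This contradicts $|\mu^\top Q\nu|\le\|Q\nu\|_\mu<\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trap}]
Let $x$ and $y$ be the row and column strategies, and let $\Phi$ be the row player's payoff matrix. Its entries lie in $[-1,1]$. The column player's matrix is the same, except for an extra $2$ at $(r,o)$. Put $\sigma=\alpha/24$ and
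\begin{gather*}
U=x^\top\Phi y,\qquad F(x,y)=U+2\alpha y_o-\alpha,\\
\mathcal V=\sum_sx_s\big((\Phi y)_s-U\big)^2+\sum_sy_s\big((\Phi^\top x)_s-U\big)^2 .
\end{gather*}
Initially $F=\alpha$ and $x_b=y_b=0$. Consider an initial time interval on which $F\ge0$ and $x_b,y_b\le\sigma$. We show that $F\ge\alpha/4$ and $x_b,y_b\le\sigma/2$ throughout it. By continuity, these bounds then hold for all time, which proves the lemma.

\emph{The strategies $b$.} Since $U\ge\alpha-2\alpha y_o$, the growth rate of row $b$ is $y_b-y_o-U\le\sigma-\alpha\le-\alpha/2$. Thus $\dot x_b\le-\alpha x_b/2+\eps$, and $x_b\le2\eps/\alpha\le\sigma/2$. Column $b$ earns $2x_b-1$, while the column player's average payoff is at least $U\ge-\alpha$. Thus $\dot y_b\le-y_b/2+\eps$, and $y_b\le2\eps\le\sigma/2$.

\emph{The function $F$.} It suffices to show that $\dot F>0$ at almost every time when $0\le F\le\alpha/4$. The extra payoff at $(r,o)$ adds $2x_ry_o(o-y)$ to the column player's velocity, where $o$ denotes the pure strategy. Since $F$ is affine in $y$,
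\begin{equation}\label{eq:F}
\dot F\ge\mathcal V+2\alpha y_o\big((\Phi^\top x)_o-U\big)+2x_ry_o\big(F(x,o)-F(x,y)\big)-3\eps .
\end{equation}
We have $(\Phi^\top x)_o=-\alpha x_r/8-x_b\ge-\alpha/6$. So $F(x,o)\ge5\alpha/6$, and the third term is nonnegative. There are two cases.

Suppose $y_o\ge3/4$. Then $U=F+\alpha-2\alpha y_o\le-\alpha/4$, so $(\Phi^\top x)_o-U\ge\alpha/12$. The second term in \eqref{eq:F} is nonnegative, and $\mathcal V\ge\alpha^2/192$. Hence $\dot F\ge\alpha^2/192-\alpha^2/200>0$.

Suppose $y_o<3/4$. Then $|U|\le5\alpha/4$, and the column player's total probability on $V$ is $y_V\ge1/5$. We claim that $\mathcal V\ge\zeta^2$. If $x_r>\zeta$, this holds because $(\Phi y)_r-U\ge1/5-3\alpha\ge1/6$, which gives $\mathcal V\ge\zeta/36\ge\zeta^2$. If $x_r\le\zeta$, then the row player's total probability on $V$ is $x_V\ge0.9$. Let $\mu$ and $\nu$ be $x$ and $y$ conditioned on $V$. For $v\in V$,
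\[
(\Phi y)_v-U=y_V(Q\nu)_v-(y_b+U),\qquad(\Phi^\top x)_v-U=x_V(Q\mu)_v+(x_r-U).
\]
Here $|y_b+U|\le\zeta$ and $|x_r-U|\le2\zeta$. By Lemma~\ref{lem:clique}, one of $\|Q\nu\|_\mu$ and $\|Q\mu\|_\nu$ is at least $\delta=20\zeta$. Accordingly, $\sqrt{\mathcal V}$ is at least $\sqrt{x_V}\,(4\zeta-\zeta)$ or at least $\sqrt{y_V}\,(18\zeta-2\zeta)$. Both exceed $\zeta$, which proves the claim.

Since $\sqrt{\mathcal V}\ge\zeta=4\alpha$, the second term in \eqref{eq:F} is at least $-2\alpha\sqrt{\mathcal V}\ge-\mathcal V/2$. Hence $\dot F\ge8\alpha^2-3\eps>0$.
\end{proof}

\end{document}
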